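\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\suc}{\mathrm{suc}}
\newcommand{\non}{\mathrm{non}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Natural Factors of the Medvedev Lattice with Undecidable Theories}
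\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the propositional logic of the Medvedev lattice modulo the problem of completing Peano arithmetic is undecidable. The same holds for the problem of separating any two computably inseparable c.e.\ sets. In particular, these natural factors do not capture intuitionistic propositional logic (IPC). Neither does the factor given by any single function, or by the diagonally non-computable functions. On the other hand, we construct a $\Pi^0_1$ class whose factor does capture IPC.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Kolmogorov proposed to read intuitionistic logic as a calculus of problems. Medvedev \cite{medvedev-1955} made this precise by identifying a problem with its set of solutions in Baire space, and by comparing problems using Turing functionals. In the resulting \emph{Medvedev lattice} $\M$, absurdity is the problem without solutions, and as a consequence $\neg p \vee \neg\neg p$ is valid. One can instead let absurdity be a problem $\A$ which has solutions, but no computable ones. This amounts to passing to the factor $\M/\A$. Skvortsova \cite{skvortsova-1988} constructed an $\A$ for which the logic of this factor is exactly intuitionistic propositional logic (IPC).

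Terwijn \cite{terwijn-2006} asked whether a natural problem $\A$ can have this property. For the non-uniform version of the lattice, the Muchnik lattice, Kuyper \cite{kuyper-2013} gave a positive answer using notions such as lowness and 1-genericity. For the Medvedev lattice itself, Kuyper \cite{kuyper-2014} showed how to build a factor capturing IPC from a computably independent set, and proved that the theories of all non-trivial factors are contained in $\IPC + \neg p \vee \neg\neg p$. Sorbi and Terwijn \cite{sorbi-terwijn-2008} showed that infinitely many theories occur. Recently, Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{ganchev-2026} found factors capturing IPC in the corresponding lattices for enumeration reducibility.

These results do not tell us what happens when $\A$ is one of the standard unsolvable problems. The obvious candidate, whose connection with constructive logic is already considered in \cite{terwijn-2006}, is the problem $\PA$ of finding a complete consistent extension of Peano arithmetic. It is the hardest problem given by a non-empty $\Pi^0_1$ subset of Cantor space.

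Our main result is that \emph{the propositional theory of $\M/\PA$ is undecidable}. In fact, this holds whenever $\A$ is the problem of separating two computably inseparable c.e.\ sets (Theorem \ref{thm-main}). Since IPC is decidable, none of these factors captures it. We also give explicit formulas outside IPC which hold in the factors given by a single function, such as the halting problem, and by the diagonally non-computable functions, with or without a constant bound. The reason for these failures is not that the problems are too simply defined: we show that \emph{there is a $\Pi^0_1$ class whose factor captures IPC} (Theorem \ref{thm-ipc}).

The main difficulty is to prove that a formula is valid, since its variables range over arbitrary mass problems. Given a solution to the premises of the formula, we form the compact space of all descriptions of these mass problems which are consistent with that solution. For a separation problem, an obstacle to solving a negation is always witnessed by two points of this space. The space therefore carries a coloured graph, and suitable premises force this graph to contain a tiling of the plane unless the conclusion can be solved.

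Tilings were recently used by Almeida and Knudstorp \cite{almeida-knudstorp-2026} and by Pawlowski \cite{pawlowski-2026} to prove that Medvedev's logic of \emph{finite} problems \cite{medvedev-1962} is undecidable. The idea of coding periodic tilings into Kripke frames of finite sets comes from their work. Such frames only serve to refute formulas in $\M/\A$, so their results do not give the validity that we need, and we do not use them. Refuting formulas by embedding finite algebras into intervals of $\M$ goes back to Skvortsova. Her embeddings use Muchnik degrees, while ours use finite problems whose answer may be announced late or never.

In section \ref{sec-medvedev} we recall the Medvedev lattice and its factors. In section \ref{sec-simulation} we give a criterion for refuting formulas in a factor, which we apply to $\Pi^0_1$ classes in section \ref{sec-examples}. Section \ref{sec-worlds} develops the method for proving formulas valid, and section \ref{sec-main} combines the two to prove undecidability. Finally, section \ref{sec-further} deals with further natural factors.

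We write $\sigma \star f$ for concatenation, $\sigma \subseteq f$ if $\sigma$ is an initial segment of $f$, and $f \oplus g$ for the join of two functions. Finite objects are identified with their codes. We often use effective compactness: if $K$ is a $\Pi^0_1(r)$ subset and $O$ is a $\Sigma^0_1(r)$ subset of Cantor space, then the statement $K \subseteq O$ is $\Sigma^0_1(r)$, uniformly in all data. For background on the Medvedev lattice see Sorbi \cite{sorbi-1996} and Hinman \cite{hinman-2012}, and for Kripke semantics see Chagrov and Zakharyaschev \cite{chagrov-zakharyaschev-1997}.

\section{Medvedev lattice and Brouwer algebras}\label{sec-medvedev}

\begin{defi}{\rm(Medvedev \cite{medvedev-1955})}
A \emph{mass problem} is a subset of $\omega^\omega$, and its elements are its \emph{solutions}. We write $\A \leq_M \B$ if some Turing functional maps every element of $\B$ to an element of $\A$. The induced partial order on the equivalence classes is the \emph{Medvedev lattice} $\M$.
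\end{defi}

The Medvedev lattice is a Brouwer algebra: it is a bounded distributive lattice, and for all $\B,\CC$ there is a least element $\B \to \CC$ whose join with $\B$ is above $\CC$. Join, meet and implication are given by
\begin{align*}
\B \oplus \CC &= \{f \oplus g \mid f \in \B,\ g \in \CC\},\\
\B \otimes \CC &= \{0 \star f \mid f \in \B\} \cup \{1 \star g \mid g \in \CC\},\\
\B \to \CC &= \{e \star g \mid \forall f \in \B\ (\{e\}^{g \oplus f} \in \CC)\}.
\end{align*}
The least element $0$ consists of the problems with a computable solution. We call the first digit of a solution to $\B \otimes \CC$ its \emph{tag}.

Formulas are evaluated in a Brouwer algebra by reading $\wedge$ as $\oplus$, $\vee$ as $\otimes$, implication as $\to$ and $\bot$ as the top element. The \emph{theory} $\Th(B)$ of a Brouwer algebra $B$ consists of the formulas whose value is the least element under every valuation.

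The factor $\M/\A$ by the principal filter generated by $\A$ is isomorphic to the interval $[0,\A]$, which is closed under the three operations above. Thus a valuation in $\M/\A$ assigns a mass problem $\PP \leq_M \A$ to each variable, and the negation of $\PP$ is $\PP \to \A$. An implication $\alpha \to \beta$ holds under this valuation exactly when there is a uniform way to compute a solution to $\beta$ from a solution to $\alpha$. Note that $\PP$ is non-empty if $\A$ is.

\begin{lem}\label{lem-interval}{\rm(cf.\ Skvortsova \cite{skvortsova-1988})}
For all mass problems $\A$ and $\X$, the interval $[\X,\X \oplus \A]$ is a Brouwer algebra whose theory contains $\Th(\M/\A)$.
\end{lem}
\begin{proof}
By distributivity, $\B \mapsto \B \oplus \X$ is a homomorphism of bounded lattices from $[0,\A]$ to this interval. It is surjective, because $\Z$ is the image of $\Z \otimes \A$. For $\Z \geq_M \X$ we have $\Z \oplus \B \oplus \X \geq_M \CC \oplus \X$ if and only if $\Z \geq_M (\B \to \CC) \oplus \X$. So implication exists in the interval and is preserved.
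\end{proof}

\begin{defi}
A \emph{product class} is a mass problem $\prod_{m \in \omega} S_m$, where the $S_m \subseteq \omega$ are non-empty. It is \emph{$h$-valued} if $S_m \subseteq \{0,\dots,h-1\}$ for all $m$. A \emph{c.e.\ separation problem} is the set of all $g \in 2^\omega$ which extend a given partial computable $\{0,1\}$-valued function $\psi$.
\end{defi}

So, a c.e.\ separation problem is a $2$-valued product class. It has no computable solution precisely if $\psi^{-1}(0)$ and $\psi^{-1}(1)$ are computably inseparable. Let $\DNR$ be the set of $g \in \omega^\omega$ such that $g(e) \neq \{e\}(e)$ whenever the latter is defined, and let $\DNR_h = \DNR \cap h^\omega$ for $h \geq 2$. Then $\DNR_2$ is a c.e.\ separation problem without computable solutions, and it is well known that $\PA \equiv_M \DNR_2$; see Simpson \cite{simpson-2005}.

\section{Simulating finite complexes}\label{sec-simulation}

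We first explain how to refute formulas in $\M/\A$. The idea is to supply so much side information that solving $\A$ becomes equivalent to locating, up to a prescribed accuracy, a hidden element of a finite set.

\begin{defi}
A \emph{complex} on a non-empty finite set $L$ is a family $\Delta$ of subsets of $L$ which is closed under taking subsets, contains all singletons and does not contain $L$. Its \emph{frame} $F(\Delta)$ is the Kripke frame of all $S \subseteq L$ with $S \notin \Delta$, where $S'$ is accessible from $S$ if $S' \subseteq S$.
\end{defi}

We use a symbol $\ast$ for `undefined'. For $s \in L \cup \{\ast\}$, we say that $S \subseteq L$ \emph{fits} $s$ if $s \in S$ or $s = \ast$. An \emph{$L$-machine} is an oracle Turing machine $\Phi$ without input whose only possible outputs are elements of $L$. We write $\Phi^x$ for its output with oracle $x$, and $\Phi^x = \ast$ if it diverges.

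\begin{defi}\label{def-simulate}
A mass problem $\A$ \emph{simulates} the complex $\Delta$ on $L$ if there is a set $\I \subseteq \omega^\omega \times (L \cup \{\ast\})$ such that:
\begin{enumerate}[\rm (S1)]
\item There is an algorithm which, for all $(x,s) \in \I$, computes from $x$ and any element of $\A$ a set in $\Delta$ which fits $s$.
\item There is an algorithm which, for all $(x,s) \in \I$, computes an element of $\A$ from $x$ and any set in $\Delta$ which fits $s$.
\item For every $L$-machine $\Phi$ there is an $x$ with $(x,\Phi^x) \in \I$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop-simulate}
If $\A$ simulates $\Delta$, then $\Th(\M/\A) \subseteq \Th(F(\Delta))$.
\end{prop}
\begin{proof}
Let $\Phi_0,\Phi_1,\dots$ list the $L$-machines. We choose $(x_n,s_n) \in \I$ recursively. Given $s_0,\dots,s_{n-1}$, apply (S3) to the machine which on oracle $x$ runs $\Phi_n$ on $\langle s_0,\dots,s_{n-1}\rangle \star (x \oplus 0^\omega)$, where the sequence in brackets is coded by a single number. This gives $(x_n,s_n)$. If $s_n = \ast$, let $\rho_n = 0^\omega$. Otherwise, let $\rho_n$ be zero except for one entry beyond the use of the computation, which codes $s_n$; we say that this entry \emph{announces} $s_n$. Put
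\[y_n = \langle s_0,\dots,s_{n-1}\rangle \star (x_n \oplus \rho_n), \qquad \X = \{y_n \mid n \in \omega\}.\]
Then $\Phi_n^{y_n} = s_n$ for all $n$.

Let $U,V$ range over the families of subsets of $L$ which contain $\Delta$ and are closed under taking subsets. Via $U \mapsto U \setminus \Delta$ these correspond to the upsets of $F(\Delta)$. Under this correspondence $\bot$ is $\Delta$, and implication is
\[U \Rightarrow V = \{S \subseteq L \mid \forall S' \subseteq S\ (S' \in U \text{ implies } S' \in V)\}.\]
Define
\[H(U) = \{S \star y_n \mid n \in \omega,\ S \in U,\ S \text{ fits } s_n\}.\]
We show that $H$ is a homomorphism of Brouwer algebras into $[\X,\X \oplus \A]$. We begin with the following observation.
\begin{equation}\label{eq-convert}
\text{From $y_n$ and any element of $H(U)$ we can compute a set in $U$ which fits $s_n$.}
\end{equation}
Indeed, let $S \star y_m$ be given. If $m = n$, output $S$. Otherwise let $l = \min(m,n)$. We have $x_l$, and we can read off $s_l$ from $y_{\max(m,n)}$. So we know a singleton which fits $s_l$. By (S2) we obtain an element of $\A$, and by (S1) a set in $\Delta \subseteq U$ which fits $s_n$.

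By (S1) and (S2) we have $H(\Delta) \equiv_M \X \oplus \A$. Clearly $H(U) \equiv_M \X$ if $L \in U$, and $H(U \cup V) \equiv_M H(U) \otimes H(V)$. Since the intersection of two sets fitting $s_n$ again fits $s_n$, \eqref{eq-convert} shows that $H(U \cap V) \equiv_M H(U) \oplus H(V)$. In particular, $H(U \Rightarrow V) \oplus H(U) \geq_M H(V)$.

Conversely, assume that $\Z \geq_M \X$ and $\Z \oplus H(U) \geq_M H(V)$. We show that $\Z \geq_M H(U \Rightarrow V)$. From a solution to $\Z$ we compute some $y_n$. Using the second reduction and \eqref{eq-convert}, we also compute a partial function $f$ from $U$ to $V$ such that, whenever $S \in U$ fits $s_n$, the set $f(S)$ is defined and fits $s_n$. Now wait until either $s_n$ is announced or $f$ has converged on all of $U$. One of these happens, because every set fits $\ast$. In the first case output $\{s_n\} \star y_n$. In the second case output $R \star y_n$, where
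\[R = \{s \in L \mid \forall S \in U\ (s \in S \text{ implies } s \in f(S))\}.\]
This set fits $s_n$. It belongs to $U \Rightarrow V$, because $S \subseteq R$ and $S \in U$ imply $S \subseteq f(S) \in V$. So $H$ preserves implication.

Finally, assume that $L \notin U$ but $H(U) \leq_M \X$. By \eqref{eq-convert}, from $y_n$ we can then compute a proper subset of $L$ which fits $s_n$, and hence an element of $L$ outside that subset. So some $L$-machine converges on every $y_n$ to a value different from $s_n$. This contradicts $\Phi_n^{y_n} = s_n$. Hence every formula refuted in $F(\Delta)$ is refuted in $[\X,\X \oplus \A]$, and Lemma \ref{lem-interval} applies.
\end{proof}

\section{Complexes simulated by $\Pi^0_1$ classes}\label{sec-examples}

A \emph{partition complex} is obtained by partitioning $L$ into non-empty sets $L_1,\dots,L_N$ with $N \geq 2$, and taking all sets which are contained in some $L_i$. The next argument is in the spirit of the nonspeedup theorem of \cite{beigel-1993}.

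\begin{prop}\label{prop-partition}
Every c.e.\ separation problem $\A$ without computable solutions simulates every partition complex.
\end{prop}
\begin{proof}
Let $\A$ be given by $\psi$. We consider oracles $x = (\alpha_1,\dots,\alpha_N,g_1,\dots,g_N)$, where the $\alpha_i$ are pairwise incompatible finite partial $\{0,1\}$-valued functions and $g_i \in 2^\omega$. Put $(x,\ast)$ into $\I$ if all $g_i$ are in $\A$. For $s \in L_i$, put $(x,s)$ into $\I$ if $\alpha_i \subseteq \psi \subseteq g_i$.

For (S1), given $g \in \A$, output $L_i$ if $\alpha_i \subseteq g$, and output $L_1$ if there is no such $i$. For (S2), given $S \in \Delta$, output $g_i$ for the least $i$ with $S \subseteq L_i$.

Assume that (S3) fails for $\Phi$. View partial $\{0,1\}$-valued functions as points of $\{0,1,\ast\}^\omega$. Let $\Q$ be the set of those $\chi \supseteq \psi$ for which there are no $x$ and $i$ with $\Phi^x \in L_i$ and $\alpha_i \subseteq \chi \subseteq g_i$. Since a convergent computation only reads finitely much of the $g_j$, the existence of such $x$ and $i$ is a $\Sigma^0_1$ property of $\chi$. So $\Q$ is a $\Pi^0_1$ class, and $\psi \in \Q$ by the choice of $\Phi$.

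There are no pairwise incompatible $\chi_1,\dots,\chi_N \in \Q$. Otherwise, choose pairwise incompatible finite $\alpha_i \subseteq \chi_i$ and total $g_i \supseteq \chi_i$. Then $(x,\ast) \in \I$, so $\Phi^x$ converges to an element of some $L_i$, contrary to $\chi_i \in \Q$.

We can therefore take a pairwise incompatible family $\chi_1,\dots,\chi_l$ in $\Q$ of the largest possible size. Let $O$ be a clopen neighbourhood of $\chi_1$ all of whose elements are incompatible with $\chi_2,\dots,\chi_l$. Any two elements of $\Q \cap O$ are compatible, since otherwise they could replace $\chi_1$. So for each $m$ there is a $v \in \{0,1\}$ such that no $\chi \in \Q \cap O$ has $\chi(m) = 1-v$. By effective compactness we can find such a $v$ computably. This gives a computable extension of $\chi_1 \supseteq \psi$, a contradiction.
\end{proof}

If we allow unboundedly many values, a single $\Pi^0_1$ product class can simulate all complexes.

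\begin{thm}\label{thm-ipc}
There is a non-empty $\Pi^0_1$ class $\A \subseteq 2^\omega$ with $\Th(\M/\A) = \IPC$.
\end{thm}
\begin{proof}
Fix a computable list of complexes $\Delta_j$ on finite sets $L_j \subseteq \omega$ in which every such complex occurs infinitely often. We will construct a partial computable function $s$ with $s(j) \in L_j$ when defined, and write $s(j) = \ast$ otherwise. Let
\[\A = \{g \mid \forall j\ (g(j) \in \Delta_j \text{ and } g(j) \text{ fits } s(j))\}.\]
This is a non-empty computably bounded $\Pi^0_1$ class, so it is Medvedev equivalent to a $\Pi^0_1$ subset of $2^\omega$.

Let $g^{[j]}$ be $g$ with its $j$th value replaced by $0$. For a complex $\Delta$ on $L$, the set
\[\I = \{(j \star g^{[j]},s(j)) \mid \Delta_j = \Delta,\ g \in \A\}\]
satisfies (S1) and (S2): we read off, respectively fill in, the $j$th value. To obtain (S3) we use a finite injury argument, with one requirement for each pair $(\Delta,\Phi)$ of a complex on some $L$ and an $L$-machine.

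At stage $u$, each of the first $u$ requirements $(\Delta,\Phi)$ which has no witness receives an unused witness $j > u$ with $\Delta_j = \Delta$. Call a string $\sigma$ of length $u$ \emph{plausible} if, for all $i < u$, $\sigma(i) \in \Delta_i$ fits the current value of $s(i)$. A requirement with witness $j < u$ \emph{needs attention} if $s(j)$ is still undefined and $\Phi$ converges within $u$ steps on $j \star \sigma^{[j]}$ for some plausible $\sigma$. The requirement of highest priority which needs attention, if any, acts: it defines $s(j)$ to be the output of such a computation and cancels all witnesses of lower priority.

By induction, each requirement has a final witness $j$ and acts finitely often. If it acts with this witness at stage $u$ using $\sigma$, then no $s(i)$ with $i < u$ becomes defined afterwards. So $\sigma^{[j]} \subseteq g^{[j]}$ for some $g \in \A$, and $\Phi$ outputs $s(j)$ on $j \star g^{[j]}$. If it never acts with this witness, then $s(j) = \ast$, and $\Phi$ diverges on $j \star g^{[j]}$ for all $g \in \A$, because initial segments of $g$ are always plausible. In both cases (S3) holds for $\Phi$.

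So $\A$ simulates every complex. By Proposition \ref{prop-simulate} it remains to see that every formula outside IPC is refuted in some $F(\Delta)$. Such a formula is refuted in a finite rooted poset $T$, and validity passes to $p$-morphic images \cite{chagrov-zakharyaschev-1997}. Let $L = T \times \{0,1,2\}$, and let $S \notin \Delta$ if and only if the projection maps $L \setminus S$ injectively onto a chain of $T$. Then $\Delta$ is a complex. Send $S \in F(\Delta)$ to the top of this chain, or to the root if the chain is empty. This map is monotone, and if $w$ lies strictly above the image of $S$, then $S \setminus \{(w,0)\}$ is in $F(\Delta)$ and is sent to $w$. So it is a $p$-morphism onto $T$.
\end{proof}

Simpson \cite{simpson-2014} showed that every non-empty $\Pi^0_1$ subset of $2^\omega$ is Medvedev equivalent to a two-dimensional subshift of finite type. So the problem in Theorem \ref{thm-ipc} can be taken to be that of tiling the plane with a fixed finite set of tiles.

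\section{Possible worlds}\label{sec-worlds}

We now turn to proving that formulas are valid. Throughout this section, $\A = \prod_m S_m$ is an $h$-valued product class and $C$ is a finite set of \emph{colours}. We have a variable $p_c$ for each $c \in C$, and for non-empty $E \subseteq C$ we put
\[\nu_E = \bigwedge_{c \in E} \neg p_c, \qquad \delta = \bigwedge_{c \neq d} \neg(p_c \wedge p_d).\]
A \emph{rule} is a formula $\nu_E \to \theta_0 \vee \theta_1$ in which each $\theta_i$ is either of the form $\nu_F$ or a variable different from the $p_c$. Fix a finite set $R$ of rules and a valuation in $\M/\A$. Let $\PP_c \neq \emptyset$ be the value of $p_c$.

\begin{defi}
A \emph{world} $a$ consists of a set $T^a_c \subseteq \omega^{<\omega}$ closed under initial segments for each $c \in C$, and a non-empty set $S^a_m \subseteq \{0,\dots,h-1\}$ for each $m \in \omega$. It \emph{accepts} $f \in \PP_c$ if all initial segments of $f$ are in $T^a_c$. The \emph{true world} $t$ has $S^t_m = S_m$, and $T^t_c$ is the set of initial segments of elements of $\PP_c$.

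An \emph{$E$-claim} is a tuple $(c,\sigma,m,v)$ with $c \in E$, $\sigma \in \omega^{<\omega}$, $m \in \omega$ and $v < h$. It \emph{holds} in $a$ if $\sigma \notin T^a_c$ or $v \in S^a_m$. A sequence of claims holds on a set of worlds if each of its claims holds in each of these worlds.
\end{defi}

Using characteristic functions, we regard the set of worlds as a $\Pi^0_1$ subset of Cantor space. The worlds in which a given finite sequence of claims holds form a clopen set.

Let $\N_E$ be the set of infinite sequences of $E$-claims which hold in $t$ and which contain, for all $c \in E$, $f \in \PP_c$ and $m \in \omega$, a claim $(c,\sigma,m,v)$ with $\sigma \subseteq f$. Then $\N_E$ is Medvedev equivalent to the value of $\nu_E$. Indeed, given functionals from the $\PP_c$ to $\A$, we list their convergent computations with output below $h$. Conversely, given such a list and $f \in \PP_c$, we look up a value for each $m$; the result is in $\A$ because $\A$ is a product. From now on we use $\N_E$ as the value of $\nu_E$. Note that $\N_E$ is non-empty, and closed under prefixing finite sequences of $E$-claims which hold in $t$.

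Let $r$ be a solution to $\delta \wedge \bigwedge R$. Uniformly in $r$ we obtain $r$-computable functionals $\Psi_{cd}$ from $\PP_c \oplus \PP_d$ to $\A$ for $c \neq d$. For each rule $\nu_E \to \theta_0 \vee \theta_1$ in $R$ we likewise obtain a functional from $\N_E$ to the value of $\theta_0 \vee \theta_1$. A finite sequence $\xi$ of $E$-claims \emph{selects} $\theta_i$ in this rule if the functional outputs the tag $i$ after reading only $\xi$.

\begin{defi}
Let $\Omega$ be the set of worlds $a$ such that:
\begin{enumerate}[\rm (W1)]
\item If $\sigma \in T^a_c$, $\sigma' \in T^a_d$ and $\Psi_{cd}$ outputs $v$ at position $m$ after reading only $\sigma$ and $\sigma'$, then $v \in S^a_m$.
\item If $\xi$ holds in $a$ and selects a disjunct $\nu_F$ in a rule of $R$, then every $F$-claim which the functional of that rule outputs after reading only $\xi$ holds in $a$.
\end{enumerate}
\end{defi}

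The set $\Omega$ is $\Pi^0_1(r)$, uniformly in $r$. It contains $t$, because for $a = t$ the finite inputs in (W1) and (W2) extend to actual solutions.

\begin{defi}
A \emph{$c$-obstruction} is a set of at most $h$ worlds in $\Omega$ which all accept a common $f \in \PP_c$, and whose sets $S^a_m$ have empty intersection for some $m$. A set $K \subseteq \Omega$ is \emph{$E$-free} if it contains no $c$-obstruction with $c \in E$.
\end{defi}

It is important that $f$ is an actual element of $\PP_c$, since this is what makes our functionals converge.

\begin{lem}\label{lem-unique}
No set is both a $c$-obstruction and a $d$-obstruction for $c \neq d$.
\end{lem}
\begin{proof}
If all worlds $a$ in the set accept $f \in \PP_c$ and $f' \in \PP_d$, then by (W1) we have $\Psi_{cd}(f \oplus f')(m) \in S^a_m$ for all these $a$ and all $m$.
\end{proof}

\begin{lem}\label{lem-free}
Let $K \subseteq \Omega$ be closed, with $t \in K$.
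\begin{enumerate}[\rm (i)]
\item If some element of $\N_E$ holds on $K$, then $K$ is $E$-free.
\item If $K$ is $E$-free, then every finite sequence of $E$-claims which holds on $K$ extends to an element of $\N_E$ which holds on $K$.
\item Let $K$ be $E$-free and let $\nu_E \to \theta_0 \vee \theta_1$ be in $R$. Then some sequence which holds on $K$ selects a disjunct in this rule. If any such sequence selects a disjunct $\nu_F$, then $K$ is $F$-free.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Given $c \in E$, $f \in \PP_c$ and $m$, the sequence contains a claim $(c,\sigma,m,v)$ with $\sigma \subseteq f$. Then $v \in S^a_m$ for all $a \in K$ which accept $f$.

(ii): Fix $c \in E$, $f \in \PP_c$ and $m$. Some $v < h$ belongs to $S^a_m$ for all $a \in K$ which accept $f$, for otherwise we get a $c$-obstruction by choosing one counterexample for each $v$. So no world in the compact set $\{a \in K \mid v \notin S^a_m\}$ accepts $f$. Hence a single $\sigma \subseteq f$ lies outside $T^a_c$ for all these worlds, which means that $(c,\sigma,m,v)$ holds on $K$. Now continue the given sequence by listing all $E$-claims which hold on $K$. Since $t \in K$, the result is in $\N_E$.

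(iii): By (ii), some $z \in \N_E$ holds on $K$. The functional of the rule is total on $z$, so an initial segment of $z$ selects a disjunct. Next, assume that $\xi$ holds on $K$ and selects $\nu_F$. By (ii) we can take $z \supseteq \xi$. The functional then produces an element of $\N_F$ from $z$, which holds on $K$ by (W2). Now apply (i).
\end{proof}

\section{The theory of a separation problem}\label{sec-main}

A \emph{tile set} $W$ is a non-empty finite set of tiles, together with two relations specifying which tiles may be placed directly to the right of, and directly above, a given tile. By compactness, $W$ tiles $\mathbb{Z}^2$ if and only if it tiles $\omega^2$. A tiling is \emph{periodic} if it is invariant under $M\mathbb{Z}^2$ for some $M > 0$.

\begin{thm}\label{thm-gk}{\rm(Gurevich and Koryakov \cite{gurevich-koryakov-1972})}
The set of tile sets which do not tile the plane and the set of tile sets which have a periodic tiling are computably inseparable.
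\end{thm}

We now associate a formula $\phi_W$ with each tile set $W$. It describes a complete six-partite graph whose vertices are the columns and rows of a tiling, sorted by their position modulo $3$.

The \emph{labels} are the column labels $0,1,2$ and the row labels $3,4,5$. Let $i \mapsto i^+$ be the permutation $(0\,1\,2)(3\,4\,5)$. A \emph{type} is a set of two labels. The set $C$ consists of the following colours, each of which has a type:
\begin{itemize}
\item for each label $i$, two colours $\suc_i$ and $\non_i$ of type $\{i,i^+\}$;
\item for each column label $i$, row label $j$ and tile $u$, a colour $(i,j,u)$ of type $\{i,j\}$.
\end{itemize}
In the expressions `$\nu_\tau$' and `$\tau$-free', a type $\tau$ stands for the set of all colours of that type. The \emph{forbidden triples} are
\begin{align*}
&(\suc_i,\ (i,j,u),\ (i^+,j,u')) && \text{where $u'$ may not be placed to the right of $u$,}\\
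&(\suc_j,\ (i,j,u),\ (i,j^+,u')) && \text{where $u'$ may not be placed above $u$.}
\end{align*}
Take a new variable $q_i$ for each label $i$. Let $R$ consist of the following rules:
\begin{enumerate}[\rm (R1)]
\item $\nu_{\tau''} \to \nu_\tau \vee \nu_{\tau'}$, for all distinct types $\tau,\tau',\tau''$ with $\tau'' \subseteq \tau \cup \tau'$;
\item $\nu_{C \setminus \{c,c',c''\}} \to \neg p_c \vee \neg p_{c'}$, for all forbidden triples $(c,c',c'')$;
\item $\neg p_{\suc_i} \to q_i \vee \nu_{\{i,i^{++}\}}$, for all labels $i$.
\end{enumerate}
Let $G$ be the set of \emph{goals} $\nu_\tau \to \nu_{\tau'}$, for distinct types $\tau,\tau'$, and $\nu_{\{i,i^+\}} \to q_i$, for labels $i$. Finally, put
\[\phi_W = \Big(\delta \wedge \neg\nu_C \wedge \bigwedge R\Big) \to \bigvee G.\]

\begin{prop}\label{prop-periodic}
If $W$ has a periodic tiling, then $\phi_W$ is refuted in the frame of a partition complex.
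\end{prop}
\begin{proof}
Take a tiling whose period $M$ is divisible by $3$. Let $L$ consist of points $x_n$ and $y_n$ for $n \in \mathbb{Z}/M\mathbb{Z}$, with labels $n \bmod 3$ and $3 + (n \bmod 3)$ respectively. Let $L_i$ be the set of points with label $i$, and let $\Delta$ be the corresponding partition complex. An \emph{edge} is a pair of points with different labels. Give the edges $\{x_n,x_{n+1}\}$ and $\{y_n,y_{n+1}\}$ the appropriate colour $\suc_i$, and all other edges between two columns or between two rows the appropriate colour $\non_i$. Colour $\{x_n,y_m\}$ according to the tile at $(n,m)$.

The points of $F(\Delta)$ are the subsets of $L$ which contain an edge. Let $p_c$ be true at $S$ if all edges in $S$ have colour $c$, and let $q_i$ be true at $S$ if $S \not\supseteq L_{i^+} \cup L_{i^{++}}$. Since edges are themselves points of the frame, $\nu_E$ is true at $S$ exactly when $S$ contains no edge with a colour in $E$.

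Clearly $\delta$, $\neg\nu_C$ and (R1) are true everywhere. A counterexample to (R2) would contain points with all three labels involved. Three such points would form a triangle coloured by the forbidden triple, which is impossible. For (R3), a set which includes $L_{i^+}$ and meets $L_i$ contains an edge of colour $\suc_i$.

On the other hand, $\nu_\tau \to \nu_{\tau'}$ fails at any edge of type $\tau'$, and $\nu_{\{i,i^+\}} \to q_i$ fails at $L_{i^+} \cup L_{i^{++}}$. So all goals fail at the root $L$.
\end{proof}

Our next aim is to prove that $\phi_W$ is valid if $W$ does not tile the plane. Let $\A = \prod_m S_m$ be a c.e.\ separation problem. Fix a valuation in $\M/\A$ and a solution $r$ to $\delta \wedge \neg\nu_C \wedge \bigwedge R$. We use section \ref{sec-worlds} with $h = 2$. The conjunct $\neg\nu_C$ gives us one more $r$-computable functional $\Psi$, from $\N_C$ to $\A$. Let $\Omega'$ be the set of $a \in \Omega$ such that:
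\begin{enumerate}[\rm (W1)]
\setcounter{enumi}{2}
\item $S^a_m \subseteq S_m$ for all $m$.
\item If a finite sequence $\xi$ of $C$-claims holds in $a$, and $\Psi$ outputs $v$ at position $m$ after reading only $\xi$, then $v \in S^a_m$.
\end{enumerate}
The sets $S_m$ are uniformly co-c.e., so $\Omega'$ is again $\Pi^0_1(r)$. It contains $t$.

Call $\{a,b\} \subseteq \Omega'$ an \emph{edge} if $S^a_m \cap S^b_m = \emptyset$ for some $m$. Every obstruction in $\Omega'$ is an edge. By (W3), \emph{$t$ lies on no edge}, so adding $t$ to a subset of $\Omega'$ never affects whether it is $E$-free.

\begin{lem}\label{lem-colour}
Every edge is a $c$-obstruction for exactly one $c \in C$.
\end{lem}
\begin{proof}
Uniqueness is Lemma \ref{lem-unique}. If $\{a,b\}$ is not an obstruction, then $\{a,b,t\}$ is $C$-free, so some $z \in \N_C$ holds on it. By (W4), $\Psi(z)(m) \in S^a_m \cap S^b_m$ for all $m$. So $\{a,b\}$ is not an edge.
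\end{proof}

We may therefore speak of the colour and the type of an edge. Lemma \ref{lem-free}(iii), applied to finite sets, turns (R1) and (R2) into the following facts about $\Omega'$.
\begin{enumerate}[\rm (E1)]
\item A finite set which contains edges of distinct types $\tau$ and $\tau'$ contains an edge of every type $\tau'' \subseteq \tau \cup \tau'$.
\item No triangle is coloured by a forbidden triple.
\end{enumerate}

The colour of an edge was defined in terms of the arbitrary sets $\PP_c$. Nevertheless, its type can be recognised effectively.

\begin{lem}\label{lem-open}
For each type $\tau$ there is a $\Sigma^0_1(r)$ relation $O_\tau$, uniformly in $r$, such that for $a,b \in \Omega'$ we have $O_\tau(a,b)$ if and only if $\{a,b\}$ is an edge of type $\tau$.
\end{lem}
\begin{proof}
For each type $\tau' \neq \tau$ fix a third type $\tau'' \subseteq \tau \cup \tau'$. Let $O_\tau(a,b)$ say that $\{a,b\}$ is an edge, and that for each $\tau' \neq \tau$ the following holds:
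\begin{quote}
for every $w \in \Omega'$ which forms an edge with neither $a$ nor $b$, some sequence which holds on $\{a,b,w\}$ selects $\nu_{\tau'}$ in the rule $\nu_{\tau''} \to \nu_\tau \vee \nu_{\tau'}$.
\end{quote}
Forming an edge is a $\Sigma^0_1$ condition, so $O_\tau$ is $\Sigma^0_1(r)$ by effective compactness.

Let $\{a,b\}$ be an edge of type $\tau$, and let $\tau'$ and $w$ be as above. The only edge in $\{a,b,w,t\}$ is $\{a,b\}$, so this set is $\tau''$-free but not $\tau$-free. By Lemma \ref{lem-free}(iii), some sequence which holds on it selects $\nu_{\tau'}$.

Conversely, assume that $O_\tau(a,b)$ holds but that the edge $\{a,b\}$ has type $\tau' \neq \tau$. Taking $w = t$, we get a sequence which holds on the $\tau''$-free set $\{a,b,t\}$ and selects $\nu_{\tau'}$. By Lemma \ref{lem-free}(iii) this set is $\tau'$-free, a contradiction.
\end{proof}

To solve $\bigvee G$ we have to commit ourselves to one goal after finitely many steps. The next definition describes the evidence which we wait for.

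\begin{defi}
A goal $\nu_\tau \to \theta$ is \emph{secured} if there are a rule in $R$ with $\theta$ as a disjunct and with antecedent $\nu_E$, where all colours in $E$ have type $\tau$, and a finite set $\Xi$ of sequences which select $\theta$ in this rule, such that on every $\tau$-free subset of $\Omega'$ some element of $\Xi$ holds.
\end{defi}

The last condition says that there is no family $(a_\xi)_{\xi \in \Xi}$ in $\Omega'$ such that
\begin{equation}\label{eq-family}
\xi \text{ fails in } a_\xi \quad\text{and}\quad \neg O_\tau(a_\xi,a_{\xi'}) \qquad\text{for all } \xi,\xi' \in \Xi.
\end{equation}
Such families form a $\Pi^0_1(r)$ class. So being secured is a $\Sigma^0_1(r)$ property, uniformly in $r$, and we can search for the rule and the set $\Xi$.

\begin{lem}\label{lem-secured}
A solution to a secured goal can be computed uniformly from $r$.
\end{lem}
\begin{proof}
Find a rule and a set $\Xi$ securing $\nu_\tau \to \theta$. We describe how to compute a solution to $\theta$ from $r$ and any $z \in \N_\tau$. The set $K$ of worlds in $\Omega'$ in which $z$ holds is $\Pi^0_1(r \oplus z)$ and contains $t$. It is $\tau$-free by Lemma \ref{lem-free}(i). So some $\xi \in \Xi$ holds on $K$, and by effective compactness we can find one. In particular $\xi$ holds in $t$. Hence $\xi$, followed by the $E$-claims of $z$, is an element of $\N_E$. Since $\xi$ selects $\theta$, the functional of the rule turns this element into a solution to $\theta$.
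\end{proof}

\begin{lem}\label{lem-tiling}
If no goal is secured, then $W$ tiles the plane.
\end{lem}
\begin{proof}
First, there are edges of every type. For if $\Omega'$ were $\tau''$-free, then by Lemma \ref{lem-free}(iii) a single sequence which holds on all of $\Omega'$ would select a disjunct in a rule $\nu_{\tau''} \to \nu_\tau \vee \nu_{\tau'}$. This would secure $\nu_{\tau''} \to \nu_\tau$ or $\nu_{\tau''} \to \nu_{\tau'}$.

Next, call a world a \emph{vertex} if it lies on an edge. We show that the vertices form a complete six-partite graph. Let $\{a,b\}$ and $\{a',b'\}$ be edges of disjoint types $\{i,j\}$ and $\{k,l\}$. By (E1), the set $\{a,b,a',b'\}$ contains edges of six different types. Hence
\begin{equation}\label{eq-four}
a,b,a',b' \text{ are distinct, and any two of them form an edge.}
\end{equation}
Name the labels so that $\{a,a'\}$ has type $\{i,k\}$. Applying (E1) to $\{a,b,a'\}$ and to $\{a,a',b'\}$, we see that $\{b,a'\}$ has type $\{j,k\}$ and that $\{a,b'\}$ has type $\{i,l\}$. The remaining edge $\{b,b'\}$ then has type $\{j,l\}$.

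So $a$ lies on edges of types $\{i,j\}$, $\{i,k\}$ and $\{i,l\}$. By \eqref{eq-four}, the type of any other edge through $a$ meets each of these three types, and therefore contains $i$. Thus $i$ is the unique label common to the types of all edges through $a$, and we call it the label of $a$. Likewise, $b$ has label $j$. Since all types occur, this argument applies to every edge $\{a,b\}$. So every vertex has a label and lies on edges of at least three types, and the type of an edge consists of the labels of its endpoints.

Now let $a$ and $a'$ be vertices with different labels $i$ and $k$. Choose an edge through $a$ of a type $\{i,j\}$ with $j \neq k$, and an edge through $a'$ of a type $\{k,l\}$ with $l \notin \{i,j\}$. By \eqref{eq-four}, $\{a,a'\}$ is an edge. So the graph is indeed complete six-partite.

\medskip
We next show that every vertex with label $i$ lies on an edge of colour $\suc_i$. Let $\tau = \{i,i^+\}$, and let $\Xi$ be the set of all sequences which select $q_i$ in the rule (R3) for $i$. As the goal $\nu_\tau \to q_i$ is not secured, each finite subset of $\Xi$ has a family satisfying \eqref{eq-family}. These conditions are closed, so by compactness there is such a family $(a_\xi)_{\xi \in \Xi}$ for all of $\Xi$. Let $K$ be the closure of $\{a_\xi \mid \xi \in \Xi\} \cup \{t\}$. Since $O_\tau$ is open, $K$ is $\tau$-free. No element of $\Xi$ holds on $K$.

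Let $a$ have label $i$, and choose a vertex $b$ with label $i^{++}$. The closed set $K \cup \{a,b\}$ contains an edge of type $\{i,i^{++}\}$. If it were $\{\suc_i\}$-free, then by Lemma \ref{lem-free}(iii) some sequence which holds on it would select $q_i$, which is impossible. So it contains an edge of colour $\suc_i$. The endpoint with label $i^+$ must be in $K$. As $K$ is $\tau$-free, it then contains no vertex with label $i$. Therefore the other endpoint is $a$, as desired.

\medskip
We can now choose vertices $a_0,a_1,\dots$ and $b_0,b_1,\dots$, starting with labels $0$ and $3$ respectively, such that in both sequences each vertex with label $i$ is joined to the next one by an edge of colour $\suc_i$. Each $\{a_n,b_m\}$ is an edge, with a colour of the form $(i,j,u)$. Place this tile $u$ at $(n,m)$. By (E2) for the triangles $\{a_n,a_{n+1},b_m\}$ and $\{a_n,b_m,b_{m+1}\}$, this is a tiling of $\omega^2$.
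\end{proof}

\begin{prop}\label{prop-valid}
If $W$ does not tile the plane, then $\phi_W \in \Th(\M/\A)$ for every c.e.\ separation problem $\A$.
\end{prop}
\begin{proof}
Fix a valuation. Given a solution $r$ to the antecedent of $\phi_W$, search for a secured goal. The search succeeds by Lemma \ref{lem-tiling}, and Lemma \ref{lem-secured} then gives a solution to $\bigvee G$. This procedure is uniform in $r$.
\end{proof}

\begin{thm}\label{thm-main}
Let $\A$ be a c.e.\ separation problem without computable solutions. Then $\Th(\M/\A)$ is undecidable. In particular, $\Th(\M/\PA)$ is undecidable, and therefore strictly contains $\IPC$.
\end{thm}
\begin{proof}
The map $W \mapsto \phi_W$ is computable. If $W$ does not tile the plane, then $\phi_W \in \Th(\M/\A)$ by Proposition \ref{prop-valid}. If $W$ has a periodic tiling, then $\phi_W \notin \Th(\M/\A)$ by Propositions \ref{prop-periodic}, \ref{prop-partition} and \ref{prop-simulate}. Now apply Theorem \ref{thm-gk}.
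\end{proof}

\section{Further natural factors}\label{sec-further}

If we only want to show that a factor does not capture IPC, much shorter formulas suffice, and they apply to more problems. For $n \geq 3$ take the colours $1,\dots,n$ and let
\[\eta_n = \Big(\delta \wedge \bigwedge_{i,j,k \text{ distinct}} (\neg p_i \to \neg p_j \vee \neg p_k)\Big) \to \bigvee_{i \neq j} (\neg p_i \to \neg p_j).\]
These formulas resemble Tseitin's example of a Kleene realisable formula outside IPC; see Plisko \cite{plisko-2009}. They are not in IPC: $\eta_n$ fails in the frame consisting of a root below $n$ leaves, when $p_i$ is true at the $i$th leaf only.

\subsection{Product classes with boundedly many values}

The next result needs no effectivity assumption. It also shows that the unboundedly many values in the proof of Theorem \ref{thm-ipc} are necessary.

\begin{thm}\label{thm-bounded}
If $\A$ is an $h$-valued product class and $n > 2^{2h+1}$, then $\eta_n \in \Th(\M/\A)$. In particular, $\Th(\M/\DNR_h) \neq \IPC$ for all $h \geq 2$, and $\Th(\M/\{f\}) \neq \IPC$ for all $f \in \omega^\omega$.
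\end{thm}
\begin{proof}
Fix a valuation and a solution $r$ to the antecedent of $\eta_n$, and form $\Omega$ as in section \ref{sec-worlds}. Assume that there are a $j$-obstruction and a $k$-obstruction with $j \neq k$. Together with $t$ they form a set $K$ of at most $2h+1$ worlds. As $K$ has fewer than $n$ subsets, Lemma \ref{lem-unique} shows that it is $\{i\}$-free for some $i$, necessarily different from $j$ and $k$. This contradicts Lemma \ref{lem-free}(iii) for the rule $\neg p_i \to \neg p_j \vee \neg p_k$.

So $\Omega$ itself is $\{i\}$-free for some $i$. By Lemma \ref{lem-free}(iii), some sequence $\xi$ which holds on $\Omega$ selects a disjunct $\neg p_j$ in a rule with antecedent $\neg p_i$. By effective compactness we can find such a rule and sequence from $r$. Since $\xi$ holds in $t$, applying the functional of the rule to $\xi \star z$ maps each $z \in \N_{\{i\}}$ to an element of $\N_{\{j\}}$. This solves $\neg p_i \to \neg p_j$.

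For the last statement, note that $\{f\}$ is Medvedev equivalent to the singleton of the characteristic function of the graph of $f$, which is a $2$-valued product class.
\end{proof}

\subsection{Diagonally non-computable, random and generic functions}

Call a subset of $\omega^\omega$, or of $2^\omega$, a \emph{tail set} if it is closed under finite changes within that space. Examples are the Martin-L\"of random sets, the 1-generic sets, and all problems which are upwards closed under Turing reducibility, such as those used in \cite{kuyper-2013}. For the upwards closed problems, the failure to capture IPC is already in Skvortsova \cite{skvortsova-1988}. The combinatorics of $\DNR$ which we use below goes back to Jockusch \cite{jockusch-1989}.

\begin{prop}
If $\A$ is a non-empty tail set or $\A = \DNR$, then $\eta_3 \in \Th(\M/\A)$.
\end{prop}
\begin{proof}
Let $\PP_i$ be the value of $p_i$, and let $\#$ be a new symbol. We use sequences over $\omega \cup \{\#\}$ as names for maps on $\PP_1$. A sequence $g$ without $\#$ names the constant map with value $g$. A sequence $\sigma \star \# \star z$ with $z \in \PP_1 \to \A$ names the map which first applies $z$ and then overwrites the first $|\sigma|$ values of the result by $\sigma$. The named map is uniformly computable in its name.

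So, a solution to $\neg p_1 \to \neg p_2 \vee \neg p_3$ gives a functional $\Psi$ which sends names of maps from $\PP_1$ to $\A$ to solutions to $\neg p_2 \vee \neg p_3$. Say that $\sigma \in \omega^{<\omega}$ selects $j \in \{2,3\}$ if $\Psi$ outputs the tag of $\neg p_j$ after reading only $\sigma$. Every $g \in \A$ has an initial segment which selects some $j$.

If $\A$ is a tail set, search for any $\sigma$ which selects some $j$, taking $\sigma$ binary if the ambient space is $2^\omega$. Then $z \mapsto \Psi(\sigma \star \# \star z)$ solves $\neg p_1 \to \neg p_j$.

Now let $\A = \DNR$. Call a string \emph{bad} if it has no extension in $\DNR$; this is a c.e.\ property. By compactness of $\DNR_3$ we can find an $l$ such that every $\sigma \in 3^l$ has been seen to select some $j$ or to be bad. Mark $\sigma$ with $j$ in the first case, and with $2$ otherwise. By taking majorities from the leaves downwards, we find a $j$ and a subtree of height $l$ in which every inner node has two children and every leaf is marked $j$. At least one of these leaves is not bad. So the set $B$ of strings in $3^l$ which were seen to select $j$ contains a string which is not bad.

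We solve $\neg p_1 \to \neg p_j$. Given $z \in \PP_1 \to \A$ and $f \in \PP_j$, compute for each $\sigma \in B$ a function $g_\sigma$ by applying $\Psi(\sigma \star \# \star z)$ to $f$, continuing with zeros if $\sigma$ turns out to be bad. All $g_\sigma$ are total, and at least one of them is in $\DNR$. Identify $\omega$ computably with $\omega^B$. Given $e$, find indices $e_\sigma$ such that $\{e_\sigma\}(e_\sigma)$ is the $\sigma$th coordinate of $\{e\}(e)$ whenever the latter is defined. Then $e \mapsto (g_\sigma(e_\sigma))_{\sigma \in B}$ is in $\DNR$.
\end{proof}

The class in Theorem \ref{thm-ipc} comes from a priority argument, and we do not know whether some canonical problem has the same property. Our proof of Theorem \ref{thm-main} also leaves the following questions open.

\begin{question}
Is $\Th(\M/\PA)$ computably enumerable?
\end{question}

\begin{question}
Is $\Th(\M/\{f\})$ undecidable for every non-computable $f$?
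\end{question}

\end{document}
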